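\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\hpi}{\hat{\pi}}
\newcommand{\seg}[1]{\llbracket #1\rrbracket}
\newcommand{\eps}{\varepsilon}

\newtheorem{MainTheorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Proposition]{Remark}

\title{Restricted permutations and the Pieri formula\\ for Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pons proved that the Pieri formula for double Grothendieck polynomials is a
signed sum over one interval of the Bruhat order. We give a short,
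self-contained proof. We show that a permutation occurs in the formula exactly
when each of its entries lies in a prescribed segment of integers. The sum then
behaves like a determinant, on which an isobaric divided difference acts by a
row operation. Its greatest term is found by exchanging consecutive values. No
enumeration of Bruhat chains is needed.

\medskip\noindent
\textbf{Keywords:} Grothendieck polynomials; Pieri formula; Bruhat order;
divided difference; 0-Hecke algebra; restricted permutations.
\end{abstract}

\section*{Introduction}

Double Grothendieck polynomials represent the Schubert varieties in the
equivariant $K$-theory of the flag variety. In this setting the role of the
Pieri formula is played by the product $G_\sigma G_{s_k}$, where
$G_{s_k}=1-y_1\cdots y_k/(x_1\cdots x_k)$. Computing it comes down to
multiplying $G_\sigma$ by a monomial.

We work in $R=\mathbb{Z}[x_1^{\pm1},\dots,x_n^{\pm1},y_1^{\pm1},\dots,y_n^{\pm1}]$,
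with operators acting on their left. The transposition $s_i$ exchanges $x_i$ and
$x_{i+1}$, and
\[
f\pi_i=\frac{x_if-x_{i+1}(fs_i)}{x_i-x_{i+1}},\qquad \hpi_i=\pi_i-1 .
\]
Both families satisfy the braid relations, so reduced decompositions define
operators $\pi_w$ and $\hpi_w$ for $w\in\Sym{n}$. With
$\omega=[n,n-1,\dots,1]$, the Grothendieck polynomials are
$G_\omega=\prod_{i+j\le n}(1-y_j/x_i)$ and $G_\mu=G_\omega\pi_{\omega\mu}$.
Since $\pi_i^2=\pi_i$, they obey the sorting rule
\begin{equation}\label{eq:sort}
G_\mu\pi_i=\begin{cases}G_{\mu s_i}&\text{if }\mu(i)>\mu(i+1),\\
G_\mu&\text{otherwise.}\end{cases}
\end{equation}
We write $\equiv$ for congruence modulo the ideal $J$ generated by the
differences $e_r(x)-e_r(y)$ of elementary symmetric functions. A transposition
$(a,b)$ with $a\le k<b$ is called a \emph{$k$-transposition}. It is a
\emph{Bruhat $k$-transposition} of $\sigma$ if multiplying $\sigma$ by it on the
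right increases the length $\ell$ by exactly one.

The following statement is the one that Pons's thesis calls its main theorem
\cite[Chapter 4]{Thesis}; see also \cite[Theorem 1.3]{Pons}. The congruence is
due to Lascoux \cite[Theorem 6.4]{Lascoux}.

\begin{MainTheorem}[Lascoux, Pons]\label{thm:main}
Let $\sigma\in\Sym{n}$ and $1\le k<n$, and let $\zeta$ be the longest element of
$\sigma(\Sym{k}\times\Sym{n-k})$. List the Bruhat $k$-transpositions $(a,b)$ of
$\sigma$ as $\tau_1,\dots,\tau_m$, by increasing $a$ and, for equal $a$, by
decreasing $b$. Put $\eta=\sigma\tau_1\cdots\tau_m$. Then
\[
G_\sigma\,\frac{y_{\sigma(1)}\cdots y_{\sigma(k)}}{x_1\cdots x_k}
\;\equiv\;G_\omega\,\hpi_{\omega\zeta}\,\pi_{\zeta^{-1}\sigma}
\;=\;\sum_{\sigma\le\mu\le\eta}(-1)^{\ell(\mu)-\ell(\sigma)}G_\mu .
\]
\end{MainTheorem}

We keep Pons's running example $\sigma=1362|54$, where the bar marks $k=4$. The
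list is $(2,6),(2,5),(4,6),(4,5)$, and the sum runs over the $14$ elements of
$[136254,156432]$.

The product was described through chains of the Bruhat order by Lenart
\cite{Lenart} and Lenart and Sottile \cite{LS} for single polynomials, and by
Lenart and Postnikov \cite{LP} for double ones. Samuel's recent generalization
\cite{Samuel} is also indexed by chains. The only proof of the interval
property that we know is that of Pons. It obtains closure by interval from a
lemma on cosets and Verma's formula for the M\"obius function. It then rederives
the chain formula, using an algorithm of Bergeron and Sottile. Finally it finds
the greatest term by classifying the subwords of $\tau_1\cdots\tau_m$ that give
saturated chains.

We replace these steps by a description of the terms one entry at a time. In
the example, $G_\mu$ occurs if and only if
\begin{equation}\label{eq:example}
\mu(1)=1,\quad 3\le\mu(2)\le5,\quad \mu(3)=6,\quad \mu(4)\ge2,\quad
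\mu(5)\le5,\quad \mu(6)\le4 .
\end{equation}
Two earlier ideas lie behind this. First, Sj\"ostrand \cite{Sjostrand},
following Gasharov and Reiner \cite{GR}, described certain Bruhat intervals as
rook placements on skew Ferrers boards. His result covers the case
$\sigma=\zeta$, but our boards are not of that shape in general. Second, our
conditions say that the greedy construction in Pons's coset lemma (a Deodhar
lift, see also \cite{KRV}) returns $\sigma$. We also follow Pons in applying the
operators $\pi_i$ one at a time, starting from $\zeta$. None of the results of
these papers is used below.

Section~\ref{sec:systems} defines the conditions. Section~\ref{sec:interval}
shows that they cut out the interval $[\sigma,\eta]$, and
Section~\ref{sec:expansion} shows that they describe the product of operators.
Section~\ref{sec:proof} proves Lascoux's congruence and concludes.

\section{Systems of segments}\label{sec:systems}

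\subsection{Bruhat order}

For $0\le i,j\le n$, set
\begin{equation}\label{eq:rank}
r_\mu(i,j)=\#\{h\le i:\mu(h)>j\}=n-j-\#\{h>i:\mu(h)>j\}.
\end{equation}
We use three textbook facts \cite[Theorem 2.1.5, Lemma 2.1.4,
Proposition 2.2.7]{BB}.
\begin{itemize}
\item[(B1)] We have $\mu\le\nu$ if and only if $r_\mu(i,j)\le r_\nu(i,j)$ for all
$i,j$.
\item[(B2)] For $a<b$, the permutation $\sigma\cdot(a,b)$ covers $\sigma$ if and
only if $\sigma(a)<\sigma(b)$ and there is no $h$ with $a<h<b$ and
$\sigma(a)<\sigma(h)<\sigma(b)$.
\item[(B3)] (Lifting property.) If $us_i<u$ and $\mu s_i<\mu$, then the relations
$u\le\mu$, $us_i\le\mu$ and $us_i\le\mu s_i$ are equivalent.
\end{itemize}

\subsection{Description}

A \emph{segment} is a nonempty set $\seg{p,q}$ of consecutive integers in
$\{1,\dots,n\}$; we reserve the word \emph{interval} for the Bruhat order.
Positions $a\le k$ are called \emph{left} and positions $b>k$ are called
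\emph{right}. For a sequence of sets $I=(I_1,\dots,I_n)$, let
\[
E(I)=\{\mu\in\Sym{n}:\mu(i)\in I_i\text{ for all }i\}.
\]

\begin{Definition}\label{def:Isigma}
The \emph{system of $\sigma$} is the sequence $I(\sigma)=(I_1,\dots,I_n)$ defined
as follows.
\begin{itemize}
\item For $a\le k$, $I_a$ is the longest segment that begins at $\sigma(a)$ and
avoids the values $\sigma(a+1),\dots,\sigma(k)$.
\item For $b>k$, $I_b$ is the longest segment that ends at $\sigma(b)$ and avoids
the values $\sigma(k+1),\dots,\sigma(b-1)$.
\end{itemize}
\end{Definition}

For $1362|54$ we obtain $\{1\},\seg{3,5},\{6\},\seg{2,6},\seg{1,5},\seg{1,4}$,
which are the conditions \eqref{eq:example}. To argue by induction we need a
slightly larger class of systems, in which we allow $0\le k\le n$.

\begin{Definition}
A sequence of segments $I$ is a \emph{nested system based at $\sigma$} if
\begin{itemize}
\item[(N1)] $\min I_a=\sigma(a)$ for $a\le k$, and $\max I_b=\sigma(b)$ for $b>k$;
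\item[(N2)] whenever $h<i\le k$ or $k<i<h$, either $I_h\subseteq I_i$ or
$I_h\cap I_i=\emptyset$.
\end{itemize}
An \emph{exchange} of $I$ is a $k$-transposition $\tau$ such that
$\sigma\tau\in E(I)$. We denote by $\eta(I)$ the result of multiplying $\sigma$ on
the right by all the exchanges, in the order of Theorem~\ref{thm:main}.
\end{Definition}

\begin{Lemma}\label{lem:nested}
The system $I(\sigma)$ is nested and based at $\sigma$. Its exchanges are the
Bruhat $k$-transpositions of $\sigma$, so that $\eta(I(\sigma))=\eta$.
\end{Lemma}

\begin{proof}
Condition (N1) is clear. Suppose that $h<i\le k$ and that $I_h$ meets $I_i$. As
$I_h$ avoids $\sigma(i)=\min I_i$, the segment $I_h$ lies above $\sigma(i)$. It
also avoids $\sigma(i+1),\dots,\sigma(k)$. So $I_h\cup I_i$ is a segment that
begins at $\sigma(i)$ and avoids these values, and by maximality it equals $I_i$.
Right positions are treated symmetrically.

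A $k$-transposition $(a,b)$ is an exchange when $\sigma(b)\in I_a$ and
$\sigma(a)\in I_b$. This means that $\sigma(a)<\sigma(b)$ and that no value between
them occupies one of the positions $a+1,\dots,k$ or $k+1,\dots,b-1$. This is (B2).
\end{proof}

\section{Interval structure}\label{sec:interval}

\begin{Proposition}\label{prop:interval}
If $I$ is a nested system based at $\sigma$, then $E(I)=[\sigma,\eta(I)]$.
\end{Proposition}

We first locate the top of $E(I)$, then check that no element of the interval is
missing.

\subsection{The greatest element}

\begin{Lemma}\label{lem:max}
The permutation $\eta(I)$ is the greatest element of $E(I)$.
\end{Lemma}

\begin{proof}
We use induction on $|I_1|+\dots+|I_n|$. There is nothing to prove for $n\le1$.

\emph{Case 1: some $I_i$ is a singleton.} Every $\mu\in E(I)$ has
$\mu(i)=\sigma(i)$, so no exchange involves $i$. Delete the position $i$ and the
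value $\sigma(i)$ everywhere and renumber, lowering $k$ by one if $i\le k$. This
gives a smaller nested system $I'$. Deletion is a bijection from $E(I)$ onto
$E(I')$, and it is an isomorphism of posets by (B1). It matches the two ordered
lists of exchanges, so it sends $\eta(I)$ to $\eta(I')$. The induction hypothesis
applies.

\emph{Case 2: no segment is a singleton.} By (N1) the value $1$ is then in a left
position, so $k\ge1$. Put $c=\sigma(1)$, so that $c,c+1\in I_1$, and let $b$ be the
position of $c+1$ in $\sigma$. If $b$ were left, (N2) would give
$I_1\subseteq I_b$, although $\min I_b=c+1$. Thus $b$ is right, and $c,c+1\in I_b$.
We claim that
\begin{equation}\label{eq:star}
\text{each $I_h$ contains both of $c,c+1$ or neither, and neither if $h>b$.}
\end{equation}
Indeed, suppose that $I_h$ contains $c$ or $c+1$, and apply (N2). If $h\le k$, then
$I_h\supseteq I_1$. If $k<h\le b$, then $I_h\supseteq I_b$. If $h>b$, then
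$I_h\subseteq I_b$; this forces $\sigma(h)=\max I_h$ to be $c$ or $c+1$, which is
impossible. So \eqref{eq:star} holds. In particular $E(I)$ is stable under the map
$\mu\mapsto s_c\mu$, which swaps the values $c$ and $c+1$.

Let $I'$ be obtained from $I$ by removing $c$ from $I_1$ and $c+1$ from $I_b$. It
satisfies (N1) for $\sigma'=s_c\sigma=\sigma\cdot(1,b)$. It satisfies (N2) because
no $I_h$ with $h>b$ contains $c+1$. Moreover
\[
E(I')=\{\mu\in E(I):\mu(1)\ne c\text{ and }\mu(b)\ne c+1\}.
\]
Take $\mu\in E(I)$, and let $\mu^*$ be the greater of $\mu$ and $s_c\mu$. Then
$\mu^*\in E(I)$, and $c+1$ comes before $c$ in $\mu^*$. By \eqref{eq:star}, both
values occupy positions among $1,\dots,b$. Hence $c$ is not in position $1$ and
$c+1$ is not in position $b$, that is, $\mu^*\in E(I')$. By induction,
\[
\mu\le\mu^*\le\eta(I')\qquad\text{and}\qquad \eta(I')\in E(I')\subseteq E(I).
\]

It remains to see that $\eta(I')=\eta(I)$. For a $k$-transposition $\tau$, the
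permutation $\sigma'\tau=s_c\sigma\tau$ lies in $E(I)$ exactly when $\sigma\tau$
does. It has $c$ in position $1$ or $c+1$ in position $b$ exactly when
$\tau=(1,b)$. So the exchanges of $I'$ are those of $I$ other than $(1,b)$.
Finally, $(1,b)$ is an exchange of $I$, and it comes first in the list because
$c\notin I_h$ for $h>b$. Since $\sigma'=\sigma\cdot(1,b)$, the two products agree.
\end{proof}

In the example, Case 1 removes positions $1$ and $3$ and leaves $21|43$. If we
keep this numbering, the four uses of Case 2 are
\[
21|43\to31|42\to41|32\to42|31\to43|21 .
\]
Restoring the deleted entries gives $1564|32$.

\subsection{Closure by interval}

\begin{proof}[Proof of Proposition~\ref{prop:interval}]
Write $\eta=\eta(I)$. If $\mu\in E(I)$, then $\mu(h)\ge\sigma(h)$ for $h\le k$ and
$\mu(h)\le\sigma(h)$ for $h>k$. This gives $r_\sigma(i,j)\le r_\mu(i,j)$, by the
first formula in \eqref{eq:rank} when $i\le k$ and by the second when $i>k$. With
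Lemma~\ref{lem:max}, we get $E(I)\subseteq[\sigma,\eta]$.

Conversely, let $\sigma\le\mu\le\eta$. Fix a position $i$, write
$I_i=\seg{p+1,q}$, and let $j$ be $p$ or $q$. Consider the positions $h\le i$ if
$i$ is left, and the positions $h\ge i$ if $i$ is right. For these $h$, the segment
$I_h$ is contained in $I_i$ or disjoint from it, so it cannot contain both $j$ and
$j+1$. Since it contains $\sigma(h)$ and $\eta(h)$, we have $\sigma(h)>j$ if and
only if $\eta(h)>j$.

By \eqref{eq:rank}, the functions $r_\sigma$ and $r_\eta$ therefore agree at
$(i-1,j)$ and at $(i,j)$. By (B1), $r_\mu$ takes the same two values. Subtracting
them shows that $\mu(i)>j$ if and only if $\sigma(i)>j$. Taking $j=p$ and $j=q$
gives $\mu(i)\in I_i$.
\end{proof}

\section{Expansion of the product of operators}\label{sec:expansion}

Let $\eps(\mu)=(-1)^{\ell(\mu)}$. For any sequence of sets $I$, define
\[
D(I)=\sum_{\mu\in E(I)}\eps(\mu)\,G_\mu .
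\]
This is the expansion of the determinant of the $0$--$1$ matrix with rows
$I_1,\dots,I_n$, in which each term is labelled by its polynomial.

\begin{Proposition}\label{prop:expansion}
We have $G_\omega\,\hpi_{\omega\zeta}\,\pi_{\zeta^{-1}\sigma}
=\eps(\sigma)\,D(I(\sigma))$.
\end{Proposition}

\subsection{The operators $\hpi$}

The starting point is a classical change of basis \cite[Lemma 1.13]{Lascoux},
whose proof we recall.

\begin{Lemma}\label{lem:hat}
For $u\in\Sym{n}$, we have
$G_\omega\hpi_{\omega u}=\eps(u)\sum_{\mu\ge u}\eps(\mu)G_\mu$.
\end{Lemma}

\begin{proof}
This is clear for $u=\omega$. Assume it for $u$, let $us_i<u$, and apply $\hpi_i$.
By \eqref{eq:sort}, the terms with $\mu s_i>\mu$ vanish and we are left with
\[
G_\omega\hpi_{\omega us_i}
=\eps(us_i)\sum_{\mu\ge u,\ \mu s_i<\mu}
\bigl(\eps(\mu s_i)G_{\mu s_i}+\eps(\mu)G_\mu\bigr).
\]
By (B3), the pairs $\{\mu s_i,\mu\}$ in this sum form a partition of
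$[us_i,\omega]$.
\end{proof}

\subsection{The operators $\pi$}

Fix $i$ and all the sets except the $i$th and the $(i+1)$st. Write $D(X,Y)$ for the
sum in which these two sets are $X$ and $Y$. It is additive in $X$ and in $Y$ under
disjoint unions. The rule \eqref{eq:sort} gives
\begin{align}
D(X,X)\,\pi_i&=0,\label{eq:equal}\\
D(X,Y)\,\pi_i&=-D(Y,X)\qquad\text{if }\min X>\max Y.\label{eq:swap}
\end{align}
In the first sum, the terms $\mu$ and $\mu s_i$ have opposite signs and the same
image. In the second, every term has a descent at $i$.

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
Suppose first that $\sigma=\zeta$. Both blocks of $\zeta$ are decreasing, so its
segments are $\seg{\zeta(a),n}$ for $a\le k$ and $\seg{1,\zeta(b)}$ for $b>k$. For
the same reason $\zeta(a)\le n+1-a$ and $\zeta(b)\ge n+1-b$, so that
$\omega\in E(I(\zeta))$. By Lemma~\ref{lem:nested} and
Proposition~\ref{prop:interval}, $E(I(\zeta))=[\zeta,\omega]$. The formula is then
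Lemma~\ref{lem:hat}.

Every other element of the coset is reached from $\zeta$ by steps
$\sigma\to\sigma s_i$ with $i\ne k$ and $\sigma(i)>\sigma(i+1)$. It is thus enough
to show that, for such a step,
\begin{equation}\label{eq:step}
D(I(\sigma))\,\pi_i=-D(I(\sigma s_i)).
\end{equation}
Put $p=\sigma(i)$ and $q=\sigma(i+1)$, so that $p>q$. The two systems agree outside
positions $i$ and $i+1$. Let $(Y,X)$ be the segments of $I(\sigma s_i)$ at these
two positions.
\begin{itemize}
\item If $i<k$, let $L(v)$ be the longest segment that begins at $v$ and avoids
$\sigma(i+2),\dots,\sigma(k)$. Then $X=L(p)$, and $Y$ is the part of $L(q)$ below
$p$. So $L(q)$ is $Y$ or $Y\sqcup X$.
\item If $i>k$, let $L(v)$ be the longest segment that ends at $v$ and avoids
$\sigma(k+1),\dots,\sigma(i-1)$. Then $Y=L(q)$, and $X$ is the part of $L(p)$ above
$q$. So $L(p)$ is $X$ or $X\sqcup Y$.
\end{itemize}
In both cases $\min X>\max Y$, and the segments of $I(\sigma)$ at positions $i,i+1$
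are $(L(p),L(q))$. This pair is one of $(X,Y)$, $(X,Y\sqcup X)$ and
$(X\sqcup Y,Y)$. By additivity and \eqref{eq:equal}, we get
$D(I(\sigma))\pi_i=D(X,Y)\pi_i$. Now \eqref{eq:swap} gives \eqref{eq:step}.
\end{proof}

For example, apply $\pi_5$ to the sum for $1362|54$. The last two segments are
$\seg{1,5}=\{5\}\sqcup\seg{1,4}$ and $\seg{1,4}$. The ten terms with $\mu(5)\le4$
cancel in pairs. The other four give
\[
G_{136245}-G_{136425}-G_{146235}+G_{146325},
\]
which is the sum for $1362|45$.

\section{Proof of the theorem}\label{sec:proof}

\subsection{Lascoux's congruence}

To keep the argument self-contained, we also prove the congruence. It rests on
the following known property of $G_\omega$.

\begin{Lemma}\label{lem:point}
For all $i$, we have $x_iG_\omega\equiv y_{n+1-i}\,G_\omega$.
\end{Lemma}

\begin{proof}
Let $P_i=\prod_{j\le n-i}(x_i-y_j)$, so that $G_\omega$ is a unit times
$P_1\cdots P_n$. The ideals $J_i=\{f\in R:fP_1\cdots P_i\in J\}$ form an increasing
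sequence with $J_0=J$. It suffices to show, by induction on $i$, that
$x_i-y_{n+1-i}\in J_i$. Over $R/J_{i-1}$ we have $\prod_h(t-x_h)=\prod_j(t-y_j)$,
and $x_h=y_{n+1-h}$ for $h<i$. Monic factors can be cancelled over any commutative
ring, so
\[
\prod_{h\ge i}(t-x_h)=\prod_{j\le n+1-i}(t-y_j).
\]
Setting $t=x_i$ gives $(x_i-y_{n+1-i})P_i\in J_{i-1}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The equality follows from Proposition~\ref{prop:expansion}, since
$E(I(\sigma))=[\sigma,\eta]$ by Lemma~\ref{lem:nested} and
Proposition~\ref{prop:interval}.

For the congruence, let $A=\{\sigma(1),\dots,\sigma(k)\}$ and set
\[
F_u=G_u\prod_{j\,:\,u(j)\in A}\frac{y_{u(j)}}{x_j}\qquad(u\in\Sym{n}).
\]
The left side of the theorem is $F_\sigma$, and Lemma~\ref{lem:point} gives
$F_\omega\equiv G_\omega$.

We go from $\omega$ to $\zeta$ by moving the elements of $A$ to the left, through
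steps $u\to us_i$ with $u(i)\notin A$ and $u(i+1)\in A$. No two values are swapped
twice, so each step removes an inversion, and the steps spell a reduced
decomposition of $\omega\zeta$. The definition of the operators gives
\[
\Bigl(\frac{f}{x_{i+1}}\Bigr)\hpi_i
=\frac{f-x_{i+1}(fs_i)/x_i}{x_i-x_{i+1}}=\frac{f\pi_i}{x_i}.
\]
Hence $F_u\hpi_i=F_{us_i}$ at each step, and $F_\zeta=F_\omega\hpi_{\omega\zeta}$.
Next, the operators $\pi_i$ with $i\ne k$ commute with multiplication by
$x_1\cdots x_k$, so $F_\sigma=F_\zeta\pi_{\zeta^{-1}\sigma}$. All the operators
preserve $J$, because its generators are symmetric in $x$. Therefore
$F_\sigma\equiv G_\omega\hpi_{\omega\zeta}\pi_{\zeta^{-1}\sigma}$.
\end{proof}

\subsection{Some remarks}

\begin{Remark}
Our $\eta$ is the permutation $\eta(\sigma,k)$ of \cite{Thesis}. There the
transpositions $(a,b)$ are listed by decreasing $\sigma(a)$, then by increasing
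$\sigma(b)$. Two $k$-transpositions commute unless they share a position. If
$(a,b)$ and $(a',b)$ are both in the list and $a<a'$, then $\sigma(a)>\sigma(a')$
by (B2). Likewise, if $(a,b)$ and $(a,b')$ are in the list and $b>b'$, then
$\sigma(b)<\sigma(b')$. The two orders thus agree on all non-commuting pairs and
give the same product.
\end{Remark}

\begin{Remark}
The induction of Lemma~\ref{lem:max} also gives $\ell(\eta)=\ell(\sigma)+m$.
Indeed, Case 1 replaces the interval by an isomorphic one. Case 2 replaces its
least element by a cover and removes one exchange.
\end{Remark}

\begin{Remark}
Section~\ref{sec:expansion} uses nothing about the $G_\mu$ except
\eqref{eq:sort}. The equality in Theorem~\ref{thm:main} therefore holds for the
formal basis $(K_\mu)$ of \cite{Thesis}, and so for key polynomials as well.
\end{Remark}

\begin{Remark}
The size of $[\sigma,\eta]$ is the permanent of the $0$--$1$ matrix with rows
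$I(\sigma)$. In \eqref{eq:example}, we place the values $2,3,4,5$ subject to
$\mu(2)\ne2$ and $\mu(6)\ne5$, which can be done in $24-6-6+2=14$ ways.
\end{Remark}

\end{document}
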